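\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cf}{{\it cf.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Rigidity and flexibility under mixed curvature bounds]{Rigidity and flexibility under mixed sectional-Ricci curvature bounds on tori}
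\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Riemannian torus with nonpositive Ricci curvature and almost nonpositive sectional curvature is flat, unless it contains a contractible closed geodesic of length at most ten times its diameter.
The exception is necessary in every dimension at least three.
Indeed, every closed orientable three-manifold carries metrics of unit diameter whose sectional curvature is bounded above by an arbitrarily small positive constant and whose Ricci curvature is arbitrarily negative.
Thus an obstruction stated by Kloeckner and Sabourau needs an additional hypothesis, and under this hypothesis it holds with the optimal Ricci threshold, zero.
\end{abstract}

\maketitle

\section{Introduction}

Upper bounds on the sectional curvature~$K_M$ and on the Ricci curvature~$\Ric_M$ of a closed manifold have very different consequences, as the following results show.
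\begin{enumerate}
\item A torus with $K_M\le0$ is flat, \cf~\cite{GW71,LY72}.
\item Every closed manifold of dimension at least three has a metric with $\Ric_M<0$, by Gao and Yau~\cite{GY86} in dimension three and Lohkamp~\cite{Lo94} in general.
\item\label{it:gromov} The three-sphere has metrics with $K_M\cdot(\diam M)^2\le\varepsilon$ for every $\varepsilon>0$, by Gromov~\cite{Gr78} and Buser and Gromoll~\cite{BG88}. So does every closed orientable three-manifold, by Bavard~\cite{Ba87}.
\item Under an additional lower curvature bound, almost nonpositive curvature forces asphericity, \cf~\cite{FY91,Ka21}.
\end{enumerate}

Kloeckner and Sabourau~\cite{KS} asked whether a torus can combine negative Ricci curvature with almost nonpositive sectional curvature.
Their main theorem states that, for $n\ge3$, $0<\varepsilon<2^{-6n^2-7n}$ and $\Lambda_n=3000\,n^5$, no Riemannian $n$-torus satisfies
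\begin{equation}\label{eq:KS}
K_M\cdot(\diam M)^2\le\varepsilon\quad\text{and}\quad \Ric_M\cdot(\diam M)^2\le-(n-1)\Lambda_n\,\varepsilon .
\end{equation}
Their proof uses that, on a complete simply connected manifold with $K\le\kappa$, the exponential map is injective on balls of radius~$\pi/(2\sqrt\kappa)$, \cf~\cite[proof of Proposition~5.7]{KS}.\footnote{We refer throughout to the arXiv version of~\cite{KS}. Manifolds are connected, and closed geodesics are periodic and nonconstant.}
Rauch's theorem only makes it a local diffeomorphism there, and injectivity fails for the spheres of point~\eqref{it:gromov}.
The argument therefore implicitly assumes that the injectivity radius of the universal cover is a large multiple of the diameter.
We will see that the statement is false without such an assumption.

\medskip

Our main result shows that, under a weaker form of this assumption, the constant~$\Lambda_n$ can be replaced with zero when $\varepsilon$ is small enough, and it identifies the equality case.
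Denote by $\rho=\lVert\Ric_M\rVert$ the operator norm of the Ricci tensor and by $\rho^+$ the positive part of its largest eigenvalue.

\begin{theorem}\label{theo:main}
For every $n\ge2$, there exist $\varepsilon_n,C_n>0$ with the following property.
Let $M$ be a closed Riemannian $n$-manifold such that
\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
\text{$\pi_1(M)$ is abelian, and every contractible closed geodesic}\\
\text{of $M$ has length greater than $10\,\diam M$.}
\end{gathered}
\end{equation}
If $K_M\cdot(\diam M)^2\le\varepsilon_n$ and $\Ric_M\le0$, then $M$ is flat.

Moreover, the bound $K_M\cdot(\diam M)^2\le\varepsilon_n$ alone implies $\int_M\rho\le C_n\int_M\rho^+$.
\end{theorem}

This covers tori and the generalized tori of~\cite{KS}.
No lower bound on the curvature or on the volume is assumed.
We do not compute~$\varepsilon_n$, but a shorter argument gives an explicit obstruction, in a range of~$\varepsilon$ independent of the dimension and with a threshold quadratic in~$\varepsilon$.
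Under~\eqref{eq:H}, it improves on~\eqref{eq:KS} in the whole range considered in~\cite{KS}.

\begin{theorem}\label{theo:explicit}
Let $0<\varepsilon\le10^{-3}$.
No closed Riemannian manifold of dimension~$n\ge2$ satisfying~\eqref{eq:H} has both
\[
K_M\cdot(\diam M)^2\le\varepsilon\quad\text{and}\quad\Ric_M\cdot(\diam M)^2\le-300\,(n-1)^2\,\varepsilon^2 .
\]
\end{theorem}

Both proofs rely on vector fields~$X$ with $\exp_xX(x)=x$, which play the role of the translations in the flat torus theorem~\cite{GW71,LY72}.
We bound the derivative of such a field by the positive part of the Ricci curvature and the square of the truncated curvature tensor.
The Bochner--Yano formula then bounds the Ricci curvature by the same quantities.
To control the full curvature tensor, we use a second integral formula, quadratic in the curvature, together with Milnor's theorem on the sign of the four-dimensional Gauss--Bonnet integrand.

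\medskip

One would like to remove the condition on closed geodesics.
This is impossible: in dimension three, the flexibility phenomena of Gao--Yau and of Gromov can be realized by the same metric.

\begin{theorem}\label{theo:flex}
For all $\varepsilon,\Lambda>0$, every closed orientable three-manifold~$M$ has a Riemannian metric with
\[
\diam M=1,\qquad K_M\le\varepsilon\qquad\text{and}\qquad\Ric_M\le-\Lambda .
\]
\end{theorem}

Taking products of such three-tori with each other, or with a flat torus of unit diameter, we obtain the following.

\begin{corollary}\label{coro:tori}
Let $\varepsilon,\Lambda>0$.
\begin{enumerate}
\item If $n$ is a multiple of~$3$, then $\T^n$ has a metric of unit diameter with $K\le\varepsilon$ and $\Ric\le-\Lambda$.
In these dimensions, \cite[Theorem~1.1]{KS} fails for every choice of the constants.
\item For every $n\ge3$, the torus~$\T^n$ has a nonflat metric of unit diameter with $K\le\varepsilon$ and $\Ric\le0$.
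\end{enumerate}
\end{corollary}

We do not know whether the first assertion holds when $n>3$ is not a multiple of~$3$.

\section{Loop fields}\label{sec:loop}

In this section, we construct almost orthonormal frames of vector fields whose geodesics close up.

\medskip

Until the end of Section~\ref{sec:rigid}, $M$ is a closed $n$-manifold with $\diam M=1$ and $K_M\le\kappa$, where $0<\kappa\le1$.
We write $\lVert\cdot\rVert$ for operator norms and $|\cdot|$ for Euclidean norms of tensors.
The letter~$C$ and the symbol~$O(\cdot)$ stand for constants depending only on~$n$. Further dependences are shown as subscripts.

\begin{definition}
Let $L>0$ with $k:=\kappa L^2\le1$.
A \emph{loop field of size~$L$} is a smooth vector field~$X$ with $|X|\le L$ and $\exp_xX(x)=x$ for every $x\in M$.
We set
\[
c_x(t)=\Phi_t(x)=\exp_x(tX(x)),\qquad \bar X(x)=-\dot c_x(1),\qquad F=\tfrac12|X|^2 .
\]
Note that $\bar X$ is also a loop field of size~$L$.
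\end{definition}

Trivialize $TM$ along~$c_x$ by parallel transport.
Let $R(t)\le k$ be the symmetric matrix of $R(\cdot,\dot c_x)\dot c_x$, and let $J(t)$ be the matrix of~$d_x\Phi_t$.
Then
\[
J''+RJ=0,\qquad J(0)=I,\qquad J'(0)=\nabla X,
\]
and $J(1)$ is orthogonal because $\Phi_1$ is the identity.

\begin{lemma}\label{lem:basic}
Every loop field has the following properties.
\begin{enumerate}
\item We have $\lVert J(t)\rVert\le2$ for $t\in[0,1]$, and $\nabla X=-P+B$, where $P$ is symmetric nonnegative and $\lVert B\rVert\le2$.
\item We have $\Tr P\le\Delta F+4n$ and
\begin{equation}\label{eq:hess}
\nabla^2F(v,v)=\int_0^1\big(|J'v|^2-\langle RJv,Jv\rangle\big)\,dt .
\end{equation}
\item Along a unit speed geodesic~$c$ of length~$T$, the function $\langle X,\dot c\rangle$ varies by at most $2T+8$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Jacobi field~$V$ along a geodesic $[0,1]\to M$ of length at most~$1/\sqrt\kappa$ satisfies $|V|''+|V|\ge0$. By Sturm comparison,
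\begin{equation}\label{eq:sturm}
|V(t)|\le\frac{|V(0)|\sin(1-t)+|V(1)|\sin t}{\sin1}.
\end{equation}
Hence $\lVert J\rVert\le2$.
Write $Jv=V_1+V_2$, where $V_1,V_2$ are Jacobi fields with $V_1(1)=0$ and $V_2(0)=0$. Put $Pv=-V_1'(0)$ and $Bv=V_2'(0)$.
By~\eqref{eq:sturm}, $\lVert B\rVert\le2$.
The bilinear form of~$P$ is the index form on Jacobi fields vanishing at~$1$. It is symmetric, and it is nonnegative by Wirtinger's inequality since $k\le\pi^2/4$.

\medskip

The first variation formula gives $\nabla F=-(X+\bar X)$.
Thus $\nabla^2F(v,v)=[\langle J'v,Jv\rangle]_0^1$, which is~\eqref{eq:hess}.
Applying~(1) to $X$ and~$\bar X$, we also get $\nabla^2F\ge P-4$. This proves~(2).

\medskip

As $\nabla^2F\ge-4$ and $\diam M=1$, we have $F\ge\max F-2$ everywhere.
Following a geodesic of length one in the direction of~$\nabla F$, we deduce that $|X+\bar X|=|\nabla F|\le4$.
By~(1), both $\langle X,\dot c\rangle$ and $\langle\bar X,\dot c\rangle$ have derivative at most~$2$. Their sum lies in~$[-4,4]$, and (3) follows.
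\end{proof}

The hypothesis~\eqref{eq:H} is used only through the next lemma.

\begin{lemma}\label{lem:exist}
Assume~\eqref{eq:H}. Let $\ell$ be a positive integer with $25\kappa\ell^2\le1$, and let $x_0\in M$.
\begin{enumerate}
\item There is a nowhere vanishing loop field of size~$5$.
\item For every unit vector $e\in T_{x_0}M$, there is a loop field~$X$ of size~$5\ell$ with $|X(x_0)-\ell e|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugate radius is at least $\pi/\sqrt\kappa>5$.
By Klingenberg's lemma and~\eqref{eq:H}, the injectivity radius of the universal cover~$\tilde M$ is greater than~$5$.
Let $\gamma\in\pi_1(M)$ be represented by a loop of length at most~$3$ at~$x_0$.
Since $\pi_1(M)$ is abelian, the displacement $d(\tilde x,\gamma\tilde x)$ is invariant under deck transformations, so it is at most~$5$ everywhere.
The field $\exp_{\tilde x}^{-1}(\gamma\tilde x)$ is smooth and invariant, and descends to a loop field~$X_\gamma$ of size~$5$.
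Such classes generate~$\pi_1(M)$, which is nontrivial since $\diam\tilde M>1$. This proves~(1).

\medskip

On the ball of radius~$5\ell$ of~$T_xM$, the differential of~$\exp_x$ has an inverse of norm at most~$2$, by~\eqref{eq:sturm}.
By the Gauss lemma, every path of length at most~$5\ell$ issuing from~$x$ lifts to a path of this ball issuing from~$0$.
The endpoint of the lift depends continuously on the path, and does not change under a homotopy with fixed endpoints through such paths.

Let $c(t)=\exp_{x_0}(te)$. For $0\le j\le\ell$, let $a_j$ be a minimizing segment from $c(j)$ to~$x_0$.
The loop $\beta_j=a_{j-1}^{-1}\cdot c|_{[j-1,j]}\cdot a_j$ has length at most~$3$. Denote its class by~$\gamma_j$.
For $x\in M$, concatenate the geodesic loops at~$x$ given by $X_{\gamma_1},\dots,X_{\gamma_\ell}$, and let $X(x)$ be the endpoint of the lift.
Then $X$ is continuous, $|X|\le5\ell$ and $\exp_xX(x)=x$. It is smooth by the implicit function theorem.

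Replacing longer and longer initial parts of a lift of~$\beta_j$ to~$\tilde M$ by minimizing segments, we deform $\beta_j$ to the loop of~$X_{\gamma_j}$ at~$x_0$ through loops of length at most~$3$.
After cancelling the backtracks in $\beta_1\cdots\beta_\ell$, we see that $X(x_0)$ is the endpoint of the lift of $c|_{[0,\ell]}\cdot a_\ell$.
It lies within distance~$2$ of~$\ell e$.
\end{proof}

\begin{proposition}\label{prop:frame}
Assume~\eqref{eq:H}. Let $\ell\ge4$ be an integer with $25\kappa\ell^2\le1$.
There are loop fields $X_1,\dots,X_n$ of size~$5\ell$ such that the fields $Y_i=X_i/\ell$ satisfy, at every point,
\[
\Big\lVert\sum_{i=1}^nY_i\otimes Y_i-I\Big\rVert\le C\ell^{-1/2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:exist} to an orthonormal basis $(e_i)$ of~$T_{x_0}M$.
Let $v\in T_xM$ be a unit vector, $T=\sqrt\ell$ and $y=\exp_x(Tv)$.
Lift to~$T_yM$ a minimizing segment~$a$ from $x$ to~$x_0$, starting from the vector which represents the geodesic back from $y$ to~$x$.
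We obtain a family of geodesics from~$y$ to the points of~$a$, with lengths in $[T-1,T+1]$.
By~\eqref{eq:sturm}, it sweeps out an area at most $2(T+1)$.
Let $T'$ be the length of the last geodesic, and $w\in T_{x_0}M$ its unit tangent vector pointing towards~$y$.

By Lemma~\ref{lem:basic}(1), the one-form dual to~$X_i$ has exterior derivative of comass at most~$4$.
Its integral along~$a$ is~$O(\ell)$.
Stokes' formula and Lemma~\ref{lem:basic}(3) yield
\[
T\langle X_i(x),v\rangle-T'\langle X_i(x_0),w\rangle=O(\ell).
\]
Hence $\langle Y_i(x),v\rangle=\langle e_i,w\rangle+O(\ell^{-1/2})$ for every~$i$.
It remains to sum the squares.
\end{proof}

\section{Curvature along the loops}

We now exploit the second variation formula~\eqref{eq:hess}, first at one point and then on average.
We write $E=\int_0^1|J'|^2\,dt$, so that
\begin{equation}\label{eq:lap}
\Delta F=E-\int_0^1\langle R,JJ^{\mathsf T}\rangle\,dt\qquad\text{and}\qquad|J(t)-I|\le\sqrt E .
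\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:explicit}]
Normalize $\diam M=1$ and take $\kappa=\varepsilon$. Suppose that $\Ric_M\le-\lambda$ with $\lambda>0$.
Consider a maximum point~$x$ of~$F$ for the field of Lemma~\ref{lem:exist}(1).
We can take $L=|X(x)|\in(0,5]$, so $k\le1/25$.
For a unit vector~$v$, the $L^2$-norm~$\alpha$ of~$J'v$ satisfies $\alpha^2\le k(1+\alpha)^2$ by~\eqref{eq:hess}. Hence $\alpha\le1/4$, and
\[
\theta:=\max_t\lVert JJ^{\mathsf T}-I\rVert\le\tfrac94\min\big(\tfrac14,\sqrt E\big).
\]
Split $R=R_+-R_-$ into its positive and negative parts.
We have $\Tr R_+\le(n-1)k$ and $\Tr R_--\Tr R_+\ge\lambda L^2$. Therefore
\[
-\langle R,JJ^{\mathsf T}\rangle\ge(1-\theta)\Tr R_--(1+\theta)\Tr R_+\ge\tfrac7{16}\lambda L^2-\tfrac92(n-1)k\sqrt E .
\]
By~\eqref{eq:lap}, we get $0\ge\Delta F\ge\frac7{16}\lambda L^2-\frac{81}{16}(n-1)^2k^2$.
Thus $\lambda\le\frac{81}7(n-1)^2\varepsilon^2L^2<300(n-1)^2\varepsilon^2$.
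\end{proof}

For the averaged estimate, introduce the function
\[
\varphi=\rho^++\min(|\Rm|,\kappa)^2,
\]
where $\Rm$ is the curvature tensor. It satisfies $0\le\varphi\le n\kappa$.

\begin{proposition}\label{prop:energy}
Let $L\ge1$. If $\kappa$ is small enough in terms of $n$ and~$L$, every loop field~$X$ of size~$L$ satisfies
\[
\int_M\min(|\nabla X|,|\nabla X|^2)\le C_L\int_M\varphi .
\]
\end{proposition}

\begin{proof}
Let $\eta=10^{-3}$ and assume $8nk\le\eta$. Let $U$ be the set of points where
\[
E+\int_0^1\langle kI-R,JJ^{\mathsf T}\rangle\,dt<\eta .
\]
Both terms on the left are nonnegative, and their sum is at most $\Delta F+4nk$.
Outside~$U$ we therefore have $\Delta F\ge\eta/2$, and Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:outside}
1+|\nabla X|\le C\,\Delta F .
\end{equation}

Now let $x\in U$. Then $|J-I|\le\sqrt E\le1/30$, so $JJ^{\mathsf T}\ge\frac12$ and $|JJ^{\mathsf T}-I|\le3\sqrt E$. Set
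\[
s_\pm=\int_0^1(\Tr R)^\pm\,dt,\qquad r=\int_0^1|R|\,dt,\qquad r_0=\int_0^1\min(|R|,2nk)\,dt,
\]
where $u^\pm=\max(\pm u,0)$.
We have $s_-\le\int_0^1\Tr(kI-R)\,dt\le2\eta$.
Since $R\le k$, we also have $|R|\le2nk+(\Tr R)^-$. Hence $r\le r_0+s_-$ and $r^2\le2r_0^2+4\eta s_-$.
From~\eqref{eq:lap},
\[
\Delta F\ge E+s_--s_+-3r\sqrt E\ge\tfrac12(E+s_-)-s_+-9r_0^2 .
\]
The Jacobi equation gives $|\nabla X|=|J'(0)|\le\sqrt E+2r$. Therefore,
\begin{equation}\label{eq:inside}
|\nabla X|^2\le2(E+s_-)+16r_0^2\le4\Delta F+4s_++52r_0^2\le4\Delta F+C_L\int_0^1\varphi(\Phi_t(x))\,dt .
\end{equation}
As $\int_M\Delta F=0$, the inequalities \eqref{eq:outside} and~\eqref{eq:inside} imply
\begin{equation}\label{eq:integrated}
\vol(M\setminus U)+\int_M\min(|\nabla X|,|\nabla X|^2)\le C_L\int_0^1\!\!\int_U\varphi\circ\Phi_t\;dt .
\end{equation}

The map~$\Phi_t$ is homotopic to the identity, so $\int_M(\varphi\circ\Phi_t)\det J(t)=\int_M\varphi$.
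(If $M$ is not orientable, apply this to the orientation cover.)
We have $\det J(t)\ge2^{-n}$ on~$U$ and $|\det J(t)|\le2^n$ everywhere. Thus,
\[
\int_U\varphi\circ\Phi_t\le2^n\int_M\varphi+4^nn\kappa\,\vol(M\setminus U).
\]
For small~$\kappa$, the last term is absorbed by the left-hand side of~\eqref{eq:integrated}.
\end{proof}

\section{Integral formulas and rigidity}\label{sec:rigid}

In this section, we apply two integral formulas to the frames of Proposition~\ref{prop:frame} and derive the main theorem.
We assume~\eqref{eq:H} throughout.

\medskip

For an endomorphism~$A$, let $\sigma(A)=(\Tr A)^2-\Tr(A^2)$.
The Bochner--Yano formula~\cite{Ya52} states that every vector field~$Y$ satisfies
\begin{equation}\label{eq:yano}
\int_M\Ric_M(Y,Y)=\int_M\sigma(\nabla Y).
\end{equation}

\begin{lemma}\label{lem:ricci}
There is a constant~$C_0$ depending only on~$n$ such that $\int_M\rho\le C_0\int_M\varphi$ whenever $\kappa$ is small enough in terms of~$n$.
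\end{lemma}

\begin{proof}
Fix $\ell$, depending only on~$n$, such that the error in Proposition~\ref{prop:frame} is at most~$1/2$.
Then $\sum_i\Ric_M(Y_i,Y_i)\le-\rho/2+2n\rho^+$.
Since $\sigma(P)\ge0$ for $P\ge0$, Lemma~\ref{lem:basic}(1) gives
\[
\sigma(\nabla X_i)\ge-C\min(|\nabla X_i|,|\nabla X_i|^2).
\]
The result follows from~\eqref{eq:yano} and Proposition~\ref{prop:energy}.
\end{proof}

The second formula is the analogue of~\eqref{eq:yano} for the Gauss--Bonnet--Lovelock tensors, \cf~\cite{Lov71}.
We work in orthonormal frames and sum over repeated indices. Our convention is that $\Rm_{ijij}$ is a sectional curvature, and $\delta^{ijkl}_{abcd}$ is the generalized Kronecker symbol.
For an algebraic curvature tensor~$W$, endomorphisms $A,A'$ and a vector~$Y$, define
\[
\cE_W(A,A')=\delta^{ijkl}_{abcd}\,A_{ai}A'_{bj}W_{klcd},\qquad
\cL_W(Y)=\tfrac12\,\delta^{ijkl}_{abcd}\,Y_aY_eW_{ijeb}W_{klcd}.
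\]
The bilinear form $\cE_W$ is symmetric.
By the second Bianchi identity and the Ricci identity, the divergence of the field $Z_i=\delta^{ijkl}_{abcd}\,Y_a(\nabla_jY_b)\Rm_{klcd}$ is $\cE_{\Rm}(\nabla Y,\nabla Y)-\cL_{\Rm}(Y)$. Hence
\begin{equation}\label{eq:lovelock}
\int_M\cL_{\Rm}(Y)=\int_M\cE_{\Rm}(\nabla Y,\nabla Y).
\end{equation}

From now on, $W$ denotes $\Rm$ minus the tensor of constant curvature~$\kappa$.
Its sectional curvatures are nonpositive.
The norm of such a tensor is at most $C$ times the absolute value of its scalar curvature. In particular,
\begin{equation}\label{eq:W}
|W|+|\Rm|\le C(\kappa+\rho).
\end{equation}

\begin{lemma}\label{lem:lower}
If $\ell$ is large enough in terms of~$n$, the fields of Proposition~\ref{prop:frame} satisfy
\[
\sum_i\cL_{\Rm}(Y_i)\ge\min(|\Rm|,\kappa)^2-C\kappa\rho .
\]
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal basis. For a set~$\mathcal I$ of four indices, let $\chi_{\mathcal I}=\delta^{ijkl}_{abcd}W_{ijab}W_{klcd}$, where all the indices run over~$\mathcal I$.
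This is the Gauss--Bonnet integrand of the restriction of~$W$ to a four-dimensional subspace.
Milnor's theorem, \cf~\cite{Ch55}, states that this integrand is nonnegative for every four-dimensional algebraic curvature tensor whose sectional curvatures have constant sign; see~\cite{La06} for a related use in higher dimension.
By symmetry, $\cL_W(e_1)=\frac18\sum_{\mathcal I\ni1}\chi_{\mathcal I}$. Thus $\cL_W\ge0$, and \eqref{eq:W} gives
\[
\cL_{\Rm}(Y)\ge-C\kappa(\kappa+\rho)|Y|^2 .
\]
This proves the lemma at the points where $\rho\ge\kappa$.

The trace of the quadratic form~$\cL_{\Rm}$ is $2(|\Rm|^2-4|\Ric_M|^2+\Scal_M^2)$. Hence
\[
\sum_i\cL_{\Rm}(Y_i)\ge(2-C\ell^{-1/2})|\Rm|^2-C\rho^2,
\]
which proves the lemma at the points where $\rho<\kappa$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $X$ be a loop field of size~$5\ell$, with $\ell\ge1$, and let $Y=X/\ell$.
If $\kappa$ is small enough in terms of $n$ and~$\ell$, then
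\[
\int_M\cE_{\Rm}(\nabla Y,\nabla Y)\le C(\kappa+\ell^{-2})\int_M\rho+C_\ell\,\kappa\int_M\varphi .
\]
\end{lemma}

\begin{proof}
We have $\cE_{\Rm}(A,A)=\cE_W(A,A)+2(n-2)(n-3)\kappa\,\sigma(A)$.
By~\eqref{eq:yano}, the last term contributes at most $C\kappa\int_M\rho$.

Write $\nabla Y=-P+B$ as follows. Where $|\nabla X|\le1$, take $P=0$. Elsewhere, take the decomposition of Lemma~\ref{lem:basic} divided by~$\ell$.
Then $P\ge0$, $|B|\le C/\ell$ and, by Proposition~\ref{prop:energy},
\begin{equation}\label{eq:PB}
\int_M\big(|P|+|B|^2\big)\le C_\ell\int_M\varphi .
\end{equation}
Let $(e_i)$ be an orthonormal eigenbasis of~$P$, with eigenvalues $p_i\ge0$. We estimate the three terms of $\cE_W(\nabla Y,\nabla Y)$.

First,
\[
\cE_W(P,P)=2\sum_{i\ne j}p_ip_j\sum_{k,l\notin\{i,j\}}W_{klkl}\le0 .
\]
Second, by \eqref{eq:W} and~\eqref{eq:PB},
\[
\int_M|\cE_W(B,B)|\le C\ell^{-2}\int_M\rho+C_\ell\,\kappa\int_M\varphi .
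\]
Third, the coefficient of~$p_i$ in $\cE_W(P,B)$ involves only the restriction of~$W$ to~$e_i^\perp$.
This restriction has nonpositive sectional curvature, and its scalar curvature is $-2G_W(e_i,e_i)$, where
\[
G_W=G+\tfrac12(n-1)(n-2)\kappa\,I\qquad\text{and}\qquad G=\Ric_M-\tfrac12\Scal_M\,I .
\]
Therefore $|\cE_W(P,B)|\le C\ell^{-1}\langle G_W,P\rangle$.
The Einstein tensor~$G$ is divergence free, so $\int_M\langle G,\nabla Y\rangle=0$. That is,
\[
\int_M\langle G,P\rangle=\int_M\langle G,B\rangle\le C\ell^{-1}\int_M\rho .
\]
With~\eqref{eq:PB}, this gives $\int_M|\cE_W(P,B)|\le C\ell^{-2}\int_M\rho+C_\ell\,\kappa\int_M\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Normalize $\diam M=1$.
Sum~\eqref{eq:lovelock} over the fields of Proposition~\ref{prop:frame}, and apply Lemmas~\ref{lem:ricci}, \ref{lem:lower} and~\ref{lem:upper}. We obtain
\[
\int_M\min(|\Rm|,\kappa)^2\le\big(CC_0(\kappa+\ell^{-2})+C_\ell\,\kappa\big)\int_M\varphi .
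\]
The constants $C$ and~$C_0$ do not depend on~$\ell$.
Choose $\ell$ large, and then $\kappa=\varepsilon_n$ small, so that all the previous results apply and the factor on the right is at most~$1/2$.
By definition of~$\varphi$, we get
\[
\int_M\varphi\le2\int_M\rho^+ .
\]
Lemma~\ref{lem:ricci} gives the integral inequality with $C_n=2C_0$.
If $\Ric_M\le0$, then $\varphi=0$ and $M$ is flat.
\end{proof}

\section{Tubes, collars and fillings}

We turn to Theorem~\ref{theo:flex}, and begin with the operations used in the construction.
All manifolds in this section are orientable and three-dimensional.

\medskip

Fix $\kappa\in(0,1]$. We call a metric \emph{admissible} if $K<\kappa$ and $\Ric<-\frac12$.
At each point, this is an open convex condition on the curvature tensor.
The first lemma is a case of the local flexibility principle of B\"ar and Hanke~\cite{BH22}.

\begin{lemma}\label{lem:tube}
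Let $c$ be a simple closed geodesic of an admissible metric~$g$.
There are admissible metrics, arbitrarily $C^0$-close to~$g$ and equal to~$g$ outside an arbitrarily thin tube around~$c$, which have constant curvature~$-4$ near~$c$.
The curve~$c$ and the radial geodesics of the tube remain unit speed geodesics.
\end{lemma}

\begin{proof}
In Fermi coordinates given by a parallel frame, the tube is a quotient of a cylinder by a screw motion. It carries the metric
\begin{equation}\label{eq:tube}
h=dr^2+\tfrac14\sinh^2(2r)\,d\theta^2+\cosh^2(2r)\,dt^2
\end{equation}
of curvature~$-4$, which agrees with~$g$ to first order along~$c$.
Given $\eta>0$, a slowly varying function of~$\log r$ provides a cutoff $0\le\chi\le1$, equal to~$1$ near~$0$, supported in~$[0,\eta)$, with $|r\chi'|+|r^2\chi''|\le\eta$.
The metric $g+\chi(r)(h-g)$ tends to~$g$ in the $C^1$-topology as $\eta\to0$. In Cartesian Fermi coordinates, its second derivatives are $(1-\chi)\partial^2g+\chi\,\partial^2h+o(1)$.
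Its curvature tensor is therefore $(1-\chi)\Rm_g+\chi\,\Rm_h+o(1)$, and it is admissible for small~$\eta$.
Both $g$ and~$h$ make $\partial_r$ dual to~$dr$, hence so does the new metric. The last assertion follows.
\end{proof}

Consider a metric $dr^2+g_r$ on the product of an interval and~$\T^2$, where each~$g_r$ is translation invariant.
The shape operator of the levels is $S=\frac12g_r^{-1}g_r'$.
The curvature operator is block diagonal: it is $-(S'+S^2)$ on the planes containing~$\partial_r$, and $-\det S$ on the plane tangent to the level.

\begin{definition}
Such a metric is an \emph{expanding collar} if $S\ge0$ and $S'+S^2\ge I$, that is,
\begin{equation}\label{eq:collar}
g_r'\ge0\qquad\text{and}\qquad\tfrac12g_r''\ge\tfrac14g_r'g_r^{-1}g_r'+g_r .
\end{equation}
It then has $K\le0$ and $\Ric\le-1$.
A boundary torus of a manifold is \emph{concave} if it is the level $r=0$ of an expanding collar $\{0\le r<r_0\}$ of the manifold, with $S>0$ at $r=0$.
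\end{definition}

In curvature~$-4$, truncating a cusp produces a concave torus with $S=2I$. Removing a tube~\eqref{eq:tube} of radius~$r$ produces one with $S=\diag(2\coth2r,2\tanh2r)$.

\begin{lemma}\label{lem:smooth}
Suppose that two expanding collars are put end to end, so that $g_r$ is continuous and the jump of~$S$ in the direction of increasing~$r$ is nonnegative.
Then an arbitrarily $C^0$-small change of~$g_r$, arbitrarily near the junction, makes the metric smooth and admissible.
\end{lemma}

\begin{proof}
The inequalities~\eqref{eq:collar} hold in the sense of distributions.
The function $(g,w)\mapsto w^{\mathsf T}g^{-1}w$ is convex, so by Jensen's inequality they are preserved by mollification in~$r$.
Interpolate between the mollified metric and the original one with a fixed cutoff which is constant near the junction.
Where the cutoff varies, the resulting error tends to zero in the $C^2$-topology.
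\end{proof}

We use this smoothing without further mention. Note that the $r$-lines remain unit speed geodesics.

\begin{lemma}\label{lem:join}
Let $T,T'$ be distinct concave boundary tori of admissible manifolds, with induced metrics $h,h'$, and let $\psi:T\to T'$ be an affine diffeomorphism.
Suppose that $T'$ has shape operator~$2I$ and that one of the following holds:
\begin{enumerate}
\item $\psi^*h'\ge4h$;
\item $T$ has shape operator~$2I$.
\end{enumerate}
Then the manifold obtained by gluing along~$\psi$ has an admissible metric, obtained by inserting a piece $dr^2+g_r$ of length at most~$3$.
In the second case, we can arrange that some level of this piece has diameter at most~$1$.
\end{lemma}

\begin{proof}
Let $h_0,h_1$ be invariant metrics on~$\T^2$ with $h_1\ge4h_0$.
Write $h_0=dx_1^2+dx_2^2$ and $h_1=b_1^2dx_1^2+b_2^2dx_2^2$, with $b_i\ge2$.
The \emph{funnel} from $h_0$ to~$h_1$ is the metric $dr^2+f_1^2dx_1^2+f_2^2dx_2^2$, $0\le r\le1$, where
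\[
f_i(r)=\cosh r+\frac{b_i-\cosh1}{\sinh1}\,\sinh r .
\]
It is an expanding collar, with $S\ge\frac13I$ at $r=0$ and $S\le(\coth1)I<2I$ at $r=1$.
Its length is~$1$, however large the~$b_i$ are.

A \emph{neck} on~$h_0$ is the smooth metric $dr^2+(\cosh r/\cosh\eta)^2h_0$, $|r|\le\eta$, with $\eta>0$ small.
Each half is an expanding collar, ending with the metric~$h_0$ and $S=(\tanh\eta)I$.

In case~(1), insert a neck on~$h$ followed by the funnel from $h$ to~$\psi^*h'$.
In case~(2), take a very small metric~$h_0$ and insert a neck on~$h_0$, with a funnel to~$h$ on one side and a funnel to~$\psi^*h'$ on the other.
For small~$\eta$, Lemma~\ref{lem:smooth} applies at every junction.
\end{proof}

The next lemma is a variant of the Gromov--Thurston $2\pi$ construction, \cf~\cite{BH96}.

\begin{lemma}\label{lem:fill}
Let $T$ be a concave boundary torus of an admissible manifold, and let $b>0$.
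Let $\gamma$ be a simple closed geodesic of~$T$ of length at least $2\pi\sinh2b$.
Suppose that $S\ge\diag(\coth b,\tanh2b)$ in an orthonormal basis whose first vector is tangent to~$\gamma$.
Then the Dehn filling along~$\gamma$ has an admissible metric, in which the new solid torus lies within distance~$2b$ of~$T$.
\end{lemma}

\begin{proof}
Consider $dr^2+f(r)^2d\theta^2+\cosh^2r\,dt^2$ for $0\le r\le2b$, where $f(r)=\sinh r$ for $r\le b$ and $f(r)=\sinh r+\beta\sinh(r-b)$ for $r\ge b$.
Choose $\beta\ge0$ so that $2\pi f(2b)=\length(\gamma)$, and take the quotient by a screw motion which makes the boundary isometric to~$T$, with meridian~$\gamma$.
As $f'/f\le\coth b$ at~$2b$, Lemma~\ref{lem:smooth} applies at $r=b$ and at $r=2b$.
\end{proof}

\begin{proposition}\label{prop:surgery}
Let $c$ be a simple closed geodesic in a closed admissible manifold~$N$.
Some Dehn surgery on~$c$, along a slope meeting the meridian once, has an admissible metric of diameter at most $3(\diam N+\length(c)+1)$.
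This metric agrees with that of~$N$ outside an arbitrarily thin tube around~$c$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:tube} and remove a tube of small radius~$r$. For $b=3r/2$, we have the strict inequalities
\[
2\coth2r>\coth b\qquad\text{and}\qquad2\tanh2r>\tanh2b .
\]
Let $\mu$ be the meridian and $\lambda$ a longitude.
As $p\to\infty$, the length of the slope $\lambda+p\mu$ tends to infinity and its direction tends to that of~$\mu$.
So Lemma~\ref{lem:fill} applies for large~$p$.
The boundary of the tube has diameter at most $\length(c)+1$.
Rerouting paths along it, between their first entrance into the tube and their last exit, gives the diameter bound.
\end{proof}

\section{Metrics on three-manifolds}

We construct an admissible metric whose diameter is logarithmic in~$1/\kappa$.
The difficulty is that a hyperbolic knot complement must be filled along a short meridian, to which Lemma~\ref{lem:fill} does not apply.
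We make this meridian bound a large sphere with a small hole.
This creates a summand $S^1\times S^2$, which we then remove by Proposition~\ref{prop:surgery}.
The large sphere is placed in a knot complement containing a large embedded ball. Such knot complements appear in the work of Purcell and Souto~\cite{PS10}; we use a direct construction, which controls the diameter.

\medskip

We need two facts from three-dimensional topology.
Every closed orientable three-manifold contains a knot whose complement has a complete hyperbolic metric of finite volume, by Myers~\cite{My82} and Thurston's hyperbolization theorem.
The complement of the three-component chain link, or magic manifold, also has such a metric, \cf~\cite{MP06}.
Two components of this link form a Hopf link, and the third one links each of them once.
So the magic manifold is the complement in $\T^2\times\R$ of a knot~$\Gamma$ whose homology class is primitive. We choose coordinates in which this class is $(1,0)\in\Z^2$.
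All hyperbolic metrics are scaled to have curvature~$-4$.

\begin{theorem}\label{theo:final}
Let $M$ be a closed orientable three-manifold. There is a constant~$C_M$ with the following property.
Let $\kappa\in(0,1]$ and define $a>1$ by $\sinh2a=4/\sqrt\kappa$.
Then $M$ has a metric with
\[
K_M<\kappa,\qquad\Ric_M<-\tfrac12\qquad\text{and}\qquad a\le\diam M\le C_M\,a .
\]
\end{theorem}

Since $a\to\infty$ and $\kappa a^2\to0$ as $\kappa\to0$, Theorem~\ref{theo:flex} follows by rescaling.

\begin{proof}
\emph{Step 1: a knot exterior containing a large ball.}
Truncate the cusps of the magic manifold to obtain a compact manifold~$Q$. Its boundary tori $T^+,T^-$ correspond to the two ends of $\T^2\times\R$, and $T^\Gamma$ surrounds~$\Gamma$.
A shortest path~$\alpha$ from $T^-$ to~$T^\Gamma$ in the complete manifold is an embedded geodesic, orthogonal to both tori, with interior outside their two cusps.
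By truncating the remaining cusp far enough, we can assume that the interior of~$\alpha$ lies in the interior of~$Q$.

For an integer $m\ge1$, consider the lattice
\[
\{(p,q)\in\Z^2\mid p+mq\equiv0\bmod(m^2+1)\},
\]
which is generated by $(m,-1)$ and~$(1,m)$.
Let $Q_m$ be the corresponding cover of~$Q$, of degree $m^2+1$.
As $(1,0)$ generates the deck group, $Q_m$ is the exterior of a single knot~$\Gamma_m$ in a thickened torus. Denote its boundary tori by $T_m^+,T_m^-,T_m^\Gamma$, and keep the name~$\alpha$ for a lift of~$\alpha$.
The following properties hold.
\begin{itemize}
\item The systole of~$T_m^-$ tends to infinity with~$m$.
\item The height~$H$ of~$T_m^\Gamma$, that is, its area divided by the length of the meridian, tends to infinity with~$m$.
\item Every point of~$Q_m$ is joined to~$T_m^+$ by a path in $Q_m$ of length at most $\diam Q$.
\end{itemize}

Extend $Q_m$ beyond~$T_m^-$ by the part $1\le z\le Z$ of its cusp, with metric $(|dx|^2+dz^2)/4z^2$, where $Z=e^{8a+16}$. This collar has length $4a+8$.
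Fix $m$ so large that $H>4$ and that the lattice of the cusp has Euclidean systole at least~$100Z$.
Let $o$ be the midpoint of the vertical segment which prolongs~$\alpha$ through the collar.
The ball~$\mathcal B$ of center~$o$ and radius $2a+3$ is embedded in the interior of the collar.

Write $M$ as the union of the exterior~$N$ of a hyperbolic knot, a thickened torus and a solid torus.
Identify this thickened torus with the one containing~$\Gamma_m$, so that $T_m^+$ faces~$N$. Up to isotopy, the gluing maps are affine.
Give $N$ the metric of a fixed compact core, extended by a cusp collar of length $a+2$, and join it to~$T_m^+$ by Lemma~\ref{lem:join}(2).
At the level $z=Z$, all slopes have length at least $50>2\pi\sinh2$, so we can attach the solid torus by Lemma~\ref{lem:fill} with $b=1$.

We obtain an admissible metric on the exterior~$M_1$ of~$\Gamma_m$ in~$M$, with concave boundary~$T_m^\Gamma$.

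\medskip

\emph{Step 2: a large sphere.}
Take a geodesic~$\mathcal A$ of~$\mathcal B$ through~$o$, orthogonal to the vertical direction.
Remove the two open balls of radius~$a$ centered at the points of~$\mathcal A$ at distance $a+1$ from~$o$.
Identify their boundaries by the reflection in the plane through~$o$ orthogonal to~$\mathcal A$.
Near the resulting sphere, the metric is
\[
dr^2+f(r)^2g_{S^2},\qquad f(r)=\tfrac12\sinh(2a+2|r|).
\]
We have $f\ge2/\sqrt\kappa$, and $f''\ge4f$ in the sense of distributions.
Smooth $f$ near~$0$, as in Lemma~\ref{lem:smooth}, so that $f>1/\sqrt\kappa$ and $f''\ge3f$.
The principal sectional curvatures are $-f''/f\le-3$, twice, and $(1-f'^2)/f^2<\kappa$. So the metric is admissible.

The segment of~$\mathcal A$ between the two balls closes up into a simple closed geodesic~$c_1$ of length~$2$.
Apply Lemma~\ref{lem:tube} to~$c_1$ and remove a thin tube around it. This creates a concave boundary torus~$T$.

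Topologically, $\mathcal B$ has been replaced by $S^1\times S^2$ minus a ball, and $c_1$ is $S^1\times\{\mathrm{pt}\}$.
After removal of the tube, the region bounded by $\Sigma=\partial\mathcal B$ is a solid torus~$V$ minus a ball. A meridian disc of~$V$ is bounded by the meridian of~$c_1$.

\medskip

\emph{Step 3: gluing the two boundary tori.}
Choose an affine diffeomorphism $\psi:T\to T_m^\Gamma$ which takes the meridian of~$c_1$ to the meridian of~$\Gamma_m$, and for which the glued manifold is orientable.
Its linear part can be fixed independently of the radius of the tube.
As this radius tends to zero, the metric~$h$ of~$T$ tends to the degenerate form~$dt^2$, where $t\in\R/2\Z$ is the arclength of~$c_1$.
If $h'$ is the metric of~$T_m^\Gamma$, then $\psi^*h'$ is the sum of $(H/2)^2dt^2$ and of the square of a linear form independent of~$dt$.
Since $H>4$, we get $\psi^*h'\ge4h$ for a thin enough tube.
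Lemma~\ref{lem:join}(1) now gives a closed admissible manifold~$M_2$.

The vertical segment from~$o$ down to the level $z=1$ lies in the mirror plane. It avoids the two balls and is orthogonal to~$c_1$.
Followed by~$\alpha$, it gives an embedded geodesic arc from $T$ to~$T_m^\Gamma$, orthogonal to both.
Choose the translation part of~$\psi$ so that it matches the endpoints of this arc.
An $r$-line of the inserted piece completes the arc into a simple closed geodesic~$c_2$ of~$M_2$.
It has length at most $2a+7+\length(\alpha)$, and it crosses the sphere~$\Sigma$ exactly once.

\medskip

\emph{Step 4: recovering~$M$.}
Cutting $M_2$ along~$\Sigma$ and capping off with two balls yields $M_1\cup_\psi V$.
This is the Dehn filling of~$M_1$ along the meridian of~$\Gamma_m$, that is,~$M$.
The curve~$c_2$ becomes an arc joining the two balls.
Hence the complement in~$M_2$ of a regular neighborhood of $\Sigma\cup c_2$ is $M$ minus a ball.
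The neighborhood itself is $S^1\times S^2$ minus a ball, with $c_2=S^1\times\{\mathrm{pt}\}$.

A surgery on $S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$ along any slope meeting the meridian once gives~$S^3$, since it glues two solid tori whose meridians meet once.
Thus, Proposition~\ref{prop:surgery} applied to~$c_2$ provides an admissible metric on~$M$.

\medskip

\emph{Step 5: the diameter.}
The cusp collar of~$N$ separates, and a subcollar of length~$a$ was never modified. Hence $\diam M\ge a$.

By Proposition~\ref{prop:surgery}, it remains to show that $\diam M_2\le C_Ma$.
We can assume that the smoothings change lengths by a factor at most~$2$, and we ignore them.
The piece inserted between $N$ and~$T_m^+$ has length at most~$3$ and contains a level of diameter at most~$1$.
Every point of~$Q_m$ is within $\diam Q+3$ of this level, and every point of~$N$ is within $C_Ma$ of it.
So it suffices to join each of the other points to~$Q_m$ by a path of length~$O(a)$.

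The piece inserted in Step~3 lies within distance~$3$ of~$Q_m$, and the solid torus of Step~1 lies within distance~$2$ of the level $z=Z$.
From a point of the modified ball~$\mathcal B$, move away from~$\mathcal A$ along a perpendicular geodesic.
This path avoids the removed balls and the tube, and reaches~$\Sigma$ within distance $2a+3$.

Finally, consider a point of the collar $1\le z\le Z$ outside the interior of~$\mathcal B$.
In the coordinates $(x,z)$, the set~$\mathcal B$ is a Euclidean ball of diameter less than~$Z$.
So one of the two vertical segments from our point to the ends of the collar avoids its interior.
If it is the downward one, we are done.
Otherwise, go up to $z=Z$, move horizontally by the Euclidean distance~$2Z$, which has length~$1$, and go down to $z=1$.
As the systole of the lattice is at least~$100Z$, the last segment avoids~$\mathcal B$.
The total length is at most $8a+17$.
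\end{proof}

\end{document}
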